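# A short proof of Magidin's capability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magidin showed that the capability of a finite group of class two and odd prime exponent is equivalent to a condition in linear algebra. We prove this in about a page, by writing down a group of units in a truncated free algebra and reading off its centre. The proof includes the prime 3. We also give short proofs of Magidin's applications, without algebraic geometry. Finally, we show that a noncyclic group of this kind with fewer commutator relations than generators is capable.

## 1. Introduction

A group is *capable* if it is isomorphic to $E/Z(E)$ for some group $E$. Throughout, $p$ is an odd prime, $\mathbb F=\mathbb F_p$, and $G$ is a finite noncyclic group of class at most two and exponent $p$.

Let $U=G/G'$, with basis $x_1,\dots,x_n$, so that $n\ge2$. Let $V=\Lambda^2U$, with basis $v_{ji}=x_j\wedge x_i$ for $i<j$. Commutation induces a linear surjection $c:V\to G'$. Its kernel $X$ is the space of commutator relations of $G$.

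Let $W$ have basis $w_{jik}$, where $i<j$ and $i\le k$. Define $\varphi_1,\dots,\varphi_n:V\to W$ by
$$
\varphi_r(v_{ji})=\begin{cases}w_{jir}&\text{if } r\ge i,\\ w_{jri}-w_{irj}&\text{if } r<i,\end{cases}\tag{1}
$$
and put
$$
\overline X=\bigcap_{r=1}^n\varphi_r^{-1}\bigl(\varphi_1(X)+\dots+\varphi_n(X)\bigr)\supseteq X .
$$
This space is called $Z_X$ in [M1]. The main theorem of that paper is the following.

**Theorem 1** (Magidin [M1, Theorem 3.6]). *$G$ is capable if and only if $\overline X=X$.*

Its principal applications are collected in the next theorem. Write $|G:Z(G)|=p^{\ell}$ and $|G'|=p^m$.

**Theorem 2.**

- **(a)** *$G$ is capable if and only if $G\times C_p$ is. Moreover, $G=K\times C_p^r$ with $Z(K)=K'$, and $G$ is capable if and only if $K$ is.*
- **(b)** *If $n\le3$, then $G$ is capable.*
- **(c)** *If $m\ge\binom{\ell}2-4$, then $G$ is capable.*
- **(d)** *If $X$ is spanned by some of the $v_{ji}$, then $G$ is capable.*
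- **(e)** *The 2-nilpotent product of two nontrivial finite groups of class at most two and exponent $p$ is capable.*

Parts (a), (b) and (e) are from [M1], and (d) is due to Ellis [E, Proposition 9]. Part (c) is proved in [M1] with $2$ in place of $4$, by an argument of McKinnon about morphisms from Grassmannians. The improvement to $4$ comes from [M2].

### Previous proofs and bounds

The original proof of Theorem 1 uses nilpotent products. A slip at $p=3$ was corrected in [M3]. The simplest earlier proof I know is in [M4, §§2–3], and has three steps:

1. A group $E$ with $E/Z(E)\cong G$ is modified until its generators have order $p$.
2. It is replaced by a canonical quotient of the 3-nilpotent product of $n$ cyclic groups.
3. That quotient is analysed using Struik's normal form theorem [S].

One can also approach the theorem through the epicentre [BFS] and the Blackburn–Evens description of the Schur multiplier [BE]. For $p\ge5$ one can use the Lazard correspondence in class three. Related results for Lie algebras are in [JN].

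The best earlier sufficient condition I know in terms of $n$ and $\dim X$ is Magidin's counting bound [M3, M4]. It gives capability for $\dim X$ up to order $n^{2/3}$.

### What is new

The main contribution is the proof of Theorem 1 in §2. It replaces the three steps above by one multiplication and one commutator in an associative algebra. It needs no normal form theorem, Schur multiplier or Lazard correspondence. The deepest fact it uses is the Hall–Witt identity.

Theorem 2 then takes a few lines per part (§3). The same setting gives a linear bound, which to my knowledge is new (§4).

**Theorem 3.** *If $\dim X<n$, then $G$ is capable. Hence a nonabelian $G$ with $m\ge\binom{\ell-1}{2}$ is capable. On the other hand, for every $\varepsilon>0$ and every sufficiently large $p$, there is a non-capable $G$ with $\dim X<(1+\varepsilon)n$.*

Several ingredients are classical. Realising groups as units in truncated free algebras goes back to Magnus [Mg], and the group law (3) below is Baer's [B]. The Jacobi relation plays the same role in [BE] and [M4] as it does here.

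## 2. Proof of Theorem 1

Let $T=\bigoplus_d T_d$ be the free associative algebra $\mathbb F\langle x_1,\dots,x_n\rangle$, so that $T_d=U^{\otimes d}$. We write $[a,b]=ab-ba$ in algebras and $(a,b)=a^{-1}b^{-1}ab$ in groups. For subspaces, brackets denote the linear span of the brackets of their elements.

Identify $V$ with $[U,U]\subseteq T_2$ by $a\wedge b=[a,b]$. Let $J\subseteq V\otimes U$ be spanned by the Jacobi elements
$$
[a,b]\otimes z+[b,z]\otimes a+[z,a]\otimes b\qquad(a,b,z\in U).
$$

**Lemma.** *The map $V\otimes U\to T_3$, $v\otimes u\mapsto[v,u]$, has kernel $J$. Its image can be identified with $W$ so that $\varphi_r(v)=[v,x_r]$.*

*Proof.* The map kills $J$. For $r<i<j$ we have
$$
v_{ji}\otimes x_r\equiv v_{jr}\otimes x_i-v_{ir}\otimes x_j \pmod J,
$$
which is rule (1). So the $v_{ji}\otimes x_k$ with $i<j$ and $i\le k$ span $V\otimes U$ modulo $J$. It remains to see that their images
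$$
w_{jik}=x_jx_ix_k-x_ix_jx_k-x_kx_jx_i+x_kx_ix_j
$$
are linearly independent. Keep only the words whose first index is less than the second and at most the third. Then $w_{jik}$ becomes $-x_ix_jx_k$ if $k>i$, and $-2x_ix_jx_i$ if $k=i$. These are nonzero multiples of distinct words. ∎

By the Lemma,
$$
\overline X=\{v\in V:\ [v,U]\subseteq[X,U]\}.\tag{2}
$$

### If $G$ is capable, then $\overline X=X$

Let $G=E/Z(E)$, so that $U=E/E'Z(E)$. Write $\bar z$ for the image in $U$ of $z\in E$.

Since $E$ has class at most three, the triple commutator $((a,b),z)$ is central and multiplicative in each variable. By the Hall–Witt identity it satisfies the Jacobi identity. It is trivial if $a=b$ or if one variable is central. It therefore induces a homomorphism $V\otimes U\to Z(E)$ that kills $J$. By the Lemma, this gives a homomorphism $f:W\to Z(E)$, and
$$
f([v,\bar z])=(e,z)\qquad\text{whenever } e\in E \text{ lifts } c(v).
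$$
Indeed, this formula is the definition of $f$ when $v=[\bar a,\bar b]$, and the general case follows by taking products.

Thus $f$ kills $[v,U]$ if and only if $e$ is central, that is, if and only if $v\in X$. In particular $f$ kills $[X,U]$. If $v\in\overline X$, then $f$ kills $[v,U]$ by (2), so $v\in X$.

### If $\overline X=X$, then $G$ is capable

Let $P$ be the set $U\oplus V$ with the product
$$
(u+v)*(u'+v')=(u+u')+\bigl(v+v'+\tfrac12[u,u']\bigr).\tag{3}
$$
This is a group of class two and exponent $p$, in which the commutator of $u+v$ and $u'+v'$ is $[u,u']$. It is generated by the $x_i$. Its order $p^{n+\binom n2}$ is the largest possible for an $n$-generator group of class at most two and exponent $p$, so $P$ is the free such group. The homomorphism $P\to G$ sending each $x_i$ to a lift of $x_i$ induces the identity on $U$ and $c$ on $V$. Hence $G\cong P/X$.

Now form the graded algebra
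$$
A=T\big/\bigl([X,U]+T_{\ge4}\bigr)=\mathbb F\oplus U\oplus T_2\oplus A_3,\qquad A_3=T_3/[X,U].
$$
Let $H$ be the set of units of the form
$$
h=1+u+\tfrac12u^2+v+s\qquad(u\in U,\ v\in V,\ s\in A_3).
$$
The identity
$$
\tfrac12u^2+uu'+\tfrac12u'^2=\tfrac12(u+u')^2+\tfrac12[u,u']
$$
shows that the finite set $H$ is closed under multiplication, and hence is a group. It also shows that $\pi(h)=u+v$ defines a surjective homomorphism $\pi:H\to P$.

A central element of $H$ commutes with both of $1\pm y+\frac12y^2$ for every $y\in U$, and hence with $y$. Conversely, $U$ generates $A$. So $h$ is central in $H$ if and only if, for all $y\in U$,
$$
0=[h,y]=[u,y]+[\tfrac12u^2+v,\;y]\quad\text{in } A.
$$
In degree two this says that $u=0$, because $n\ge2$. In degree three it then says that $[v,U]\subseteq[X,U]$. Therefore $Z(H)=\pi^{-1}(\overline X)$, and
$$
H/Z(H)\cong P/\overline X .
$$
If $\overline X=X$, this group is $G$. Theorem 1 is proved. ∎

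## 3. Proof of Theorem 2

**Part (a).** The group $G\times C_p$ corresponds to $U_1=U\oplus\mathbb Fy$ and $X_1=X\oplus[U,y]$. Setting $y=0$ in (2) gives $\overline{X_1}\cap V\subseteq\overline X$. The reverse inclusion holds because $[V,y]\subseteq[[U,y],U]$ by the Jacobi identity. So $\overline{X_1}=\overline X\oplus[U,y]$, which proves the first claim.

For the second, extend a basis of $Z(G)/G'$ to a basis of $U$, and let $K$ be generated by lifts of the added vectors. Then $G=K\times C_p^r$ and $Z(K)=K'$. If $K\neq1$, then $K$ is noncyclic, and we apply the first claim $r$ times. If $K=1$, then $X=V$, and both $G$ and $K$ are capable.

**Parts (b) and (c).** Suppose that $G$ is not capable. Choose $\omega\in\overline X\setminus X$ and put $Y=X+\mathbb F\omega$. By (2) and the Lemma, each $\omega\otimes x_r$ is congruent modulo $X\otimes U$ to an element of $J$. So there is a linear map
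$$
\tau:U\to J\cap(Y\otimes U),\qquad \tau(u)\equiv\omega\otimes u\pmod{X\otimes U}.\tag{4}
$$
It is injective because $\omega\notin X$.

A Jacobi element is the signed sum of the six permutations of $a\otimes b\otimes z$. Thus $J$ is the space of alternating tensors in $T_3$. Hence $n\le\dim J=\binom n3$, which forces $n\ge4$. This proves (b).

For (c) we use a short form of Magidin's dimension count [M2, M3]. Triangles are counted for a related purpose in [MT].

For a tensor $s$ of positive degree, define $\partial_is$ by $s=\sum_i(\partial_is)\otimes x_i$. Order the sets $I$ of indices by $\sum_{i\in I}2^i$. The *leading set* of a nonzero alternating tensor is the largest index set that occurs in it. By row reduction, a $d$-dimensional space of alternating tensors has exactly $d$ leading sets.

The leading sets of $Y$ are the edges of a graph. If $\tau(u)$ has leading set $\{i,j,k\}$, then $\partial_k\tau(u)\in Y$ has leading set $\{i,j\}$, and likewise for the other two pairs. So the graph has at least $n\ge4$ triangles. A graph with at most five edges has at most two triangles. Hence $\dim Y\ge6$.

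Thus $\dim X\le4$ implies capability. Now apply this to the factor $K$ in (a), if it is nontrivial. Its space of relations has dimension $\binom{\ell}2-m$, so (c) follows.

**Part (d).** Suppose that the $v_{ji}$-coordinate vanishes on $X$, and let $v\in\overline X$ have $v_{ji}$-coordinate $\lambda$. In the relation $[v,x_i]\in[X,U]$, set all variables except $x_i,x_j$ to zero. This gives $\lambda w_{jii}=0$. So every coordinate that vanishes on $X$ vanishes on $\overline X$, which proves (d).

**Part (e).** Here $U=U_1\oplus U_2$ with both summands nonzero, and $X=X_1\oplus X_2$ with $X_i\subseteq[U_i,U_i]$. Take a basis adapted to this decomposition. By the proof of (d), any $v\in\overline X$ has the form $v_1+v_2$ with $v_i\in[U_i,U_i]$.

Let $y$ be a basis vector in $U_2$. In the relation $[v,y]\in[X,U]$, keep only the words consisting of two letters from $U_1$ followed by $y$. This gives $v_1y\in X_1y$, so $v_1\in X_1$. Symmetrically, $v_2\in X_2$. ∎

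## 4. Proof of Theorem 3

### The bound

Suppose that $G$ is not capable, and keep $\omega$, $Y$, $\tau$ and $\partial_i$ from §3. We must show that $\dim Y>n$. Define
$$
N_i=\partial_i\tau:U\to Y,\qquad M_i=\partial_i|_Y:Y\to U .
$$
Choose a linear form $\beta$ on $T_2$ with $\beta(X)=0$ and $\beta(\omega)=1$. By (4), $(\beta\otimes1)\tau(u)=u$. Since $\tau(u)$ is alternating, we obtain
$$
M_iN_j=-M_jN_i,\qquad \sum_{i,j}\beta(x_ix_j)\,M_iN_j=\mathrm{id}_U.\tag{5}
$$

We now use a generic-rank argument in the spirit of Flanders [F]. Extend scalars to the rational function field $\mathbb F(t_1,\dots,t_n)$, and put $M=\sum t_iM_i$ and $N=\sum t_iN_i$. By (5), $MN=0$ and $M_iN=-MN_i$.

Suppose that $Nu=0$. Differentiating with respect to $t_j$ gives $N_ju=-N\,\partial u/\partial t_j$. Hence
$$
M_iN_ju=MN_i\,\frac{\partial u}{\partial t_j}\in\operatorname{im}M\qquad\text{for all } i,j,
$$
and (5) gives $u\in\operatorname{im}M$. So $\ker N\subseteq\operatorname{im}M$. Also $\operatorname{im}N\subseteq\ker M$, and therefore
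$$
n=\dim\ker N+\dim\operatorname{im}N\le\dim\operatorname{im}M+\dim\ker M=\dim Y.
$$

Suppose that equality holds. Then $\ker N=\operatorname{im}M$, so $NM=0$. Comparing coefficients gives $N_iM_j=-N_jM_i$. Every product
$$
M_{i_1}N_{i_2}\cdots M_{i_{2n-1}}N_{i_{2n}}
$$
is then alternating in its indices. Some index is repeated, so the product is zero. Raising the second equation of (5) to the $n$th power now gives $0=\mathrm{id}_U$, a contradiction.

Thus $\dim X<n$ implies capability. Apply this to $K$ in Theorem 2(a). Since $\binom{\ell}2-\binom{\ell-1}2=\ell-1$, we get the second assertion of Theorem 3.

### Sharpness

Fix $d\ge2$. Let $\Lambda$ be the exterior algebra on $a_1,b_1,\dots,a_d,b_d$, and let $\theta=\sum a_ib_i$. We use one standard fact, the linear hard Lefschetz theorem [H, Proposition 1.2.30]: in characteristic zero, multiplication by $\theta$ is an isomorphism $\Lambda^{d-1}\to\Lambda^{d+1}$.

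The determinant of this map is a nonzero integer, so it is also an isomorphism over $\mathbb F_p$ for all large $p$. Fix such a $p$. Multiplication by $\theta$ is injective on $\Lambda^1$ as well, since each nonzero element of $\Lambda^1$ has a nonzero multiple in $\Lambda^{d-1}$.

Take symbols $e_1,\dots,e_r$ of degree $2-d$ that graded-commute with $\Lambda$ and satisfy $e_ie_j=0$ for all $i,j$. Then
$$
B=\Lambda\oplus\Lambda^{\ge d-1}e_1\oplus\dots\oplus\Lambda^{\ge d-1}e_r
$$
is a graded-commutative algebra with $B_2=B_1B_1$. Multiplication by $\theta$ is injective from $B_1$ to $B_3$.

Put $U=B_1^*$. Multiplication in $B$ embeds $Y=B_2^*$ in the space $V$ of alternating bilinear forms on $B_1$. Let $X=\{\lambda\in Y:\lambda(\theta)=0\}$, and choose $\omega\in Y$ with $\omega(\theta)=1$.

Given $u\in U$, injectivity provides $\mu\in B_3^*$ with $\mu(\theta z)=u(z)$ for all $z\in B_1$. The tensor $(a,b,z)\mapsto\mu(abz)$ lies in $J\cap(Y\otimes U)$ and is congruent to $\omega\otimes u$ modulo $X\otimes U$. Hence $[\omega,u]\in[X,U]$. So $\omega\in\overline X\setminus X$, and $P/X$ is not capable. For this group,
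$$
\frac{\dim X}{n}=\frac{\binom{2d}2+r\binom{2d}{d}-1}{2d+r\binom{2d}{d-1}}\longrightarrow 1+\frac1d\qquad(r\to\infty).
$$
Taking $d>1/\varepsilon$ completes the proof. ∎

For $d=2$, multiplication by $\theta$ sends a basis of $\Lambda^1$ to a basis of $\Lambda^3$ in every characteristic. So for each fixed odd $p$, the bound $\dim X<n$ is asymptotically within a factor $3/2$ of the best possible.
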